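\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}

\newcommand{\la}{\lambda}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Cayley--Hamilton identity over the Grassmann algebra]
{A short proof of the Cayley--Hamilton identity for matrices over the
Grassmann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of P.~E.~Frenkel's minimal Cayley--Hamilton identity
for matrices over a Grassmann algebra of finite rank. It works directly over
any commutative base ring, and consists of one application of the classical
Cayley--Hamilton Theorem and one of the binomial theorem.
\end{abstract}

\maketitle

\section{Notations}

Fix integers $n\ge 1$, $m\ge 0$ and a commutative unital ring $R$. We denote
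by $E$ the Grassmann algebra over $R$ with generators $v_1,\dots,v_m$ and
relations $v_i^2=0$, $v_iv_j=-v_jv_i$. The monomials of degree $r$ span an
$R$-module $E_r$, and
\[E_{\ge r}=E_r\oplus E_{r+1}\oplus\cdots=E\cdot E_r\]
is a two-sided ideal, which is zero for $r>m$. Homogeneous elements of even
degree are central. The ring $E/E_{\ge 2}$ is commutative, because all
products $v_iv_j$ vanish in it.

For a subset $S\subseteq E$, the symbols $M_nS$ and $S[x]$ stand for the
$n\times n$ matrices with entries in $S$ and the polynomials with
coefficients in $S$. The variable $x$ is central in $E[x]$.

\section{Cayley--Hamilton identity}

Over a field of characteristic zero, and for $m\ge2$, L.~M\'arki, J.~Meyer,
J.~Szigeti, and L.~van Wyk \cite[3.4 Theorem]{MMSzW} proved that matrices in
$M_nE$ are integral of degree $n\cdot2^{m-1}$ over the base field.
P.~E.~Frenkel \cite[Theorem 1]{F} obtained the optimal degree
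$n(\lceil m/2\rceil+1)$, for every $R$ and with an explicit polynomial. His
proof, the only one we know of, specializes to $R=\mathbb C$, diagonalizes
the degree zero part of the matrix by a density argument, computes the
components of degree one and two entry by entry, and then analyzes the words
in these components. The proof below needs none of these steps. The only
result that it quotes is the classical Cayley--Hamilton Theorem: a square
matrix $M$ over a commutative ring is a root of $\det(xI-M)$.

We apply that theorem over $E/E_{\ge2}$. This first move has precedents.
Frenkel \cite[Section 4]{F} applies the Amitsur--Levitzki Theorem over
commutative quotients of $E$ to obtain matrices in $M_nE_{\ge 2}$.
Sz.~Homolya and J.~Szigeti \cite[2.1 Theorem]{HSz} derive a Cayley--Hamilton
identity that is linear in the odd part of a matrix. Closest to our
argument, J.~Szigeti, Sz.~Szil\'agyi, and L.~van Wyk
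\cite[4.3 Remark]{SzSzW} lift the characteristic polynomial from the quotient
by the commutator ideal, evaluate it at the matrix, and raise the result to a
power. The coefficients of their identity are in general not central. Our
additional idea is to take the power in $E[x]$, \emph{before} evaluating.
There the non-central part of the polynomial has square zero, and the
binomial theorem removes it.

From now on, $A\in M_nE$ is a fixed matrix, $A_0\in M_nR$ is its component of
degree zero, and
\[f=\det(xI-A_0)\in R[x].\]
We shall prove Frenkel's theorem in the following form.

\begin{Th}\label{CH}
For all $k\ge1$, the matrix $f(A)^k$ lies in $M_nE_{\ge 2k-1}$. In particular,
\[f(A)^{\lceil m/2\rceil+1}=0.\]
\end{Th}

The image of $A$ over the commutative ring $E/E_{\ge2}$ has a characteristic
polynomial, which reduces to $f$ modulo $E_{\ge1}$. It is therefore the image
of a polynomial
\[h=f+g,\qquad g\in E_1[x].\]

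We let $E[x]$ act on $M_nE$ in the usual way, with $x$ acting as $A$ from
the left and the scalars acting from the right:
\[X*\sum_i c_ix^i=\sum_i A^iXc_i\qquad (X\in M_nE,\ c_i\in E).\]
This makes $M_nE$ a right $E[x]$-module, since
\[(X*cx^i)*dx^j=A^{i+j}Xcd=X*cdx^{i+j}\qquad(c,d\in E).\]
For $p\in R[x]$, we have $I*p=p(A)$.

\begin{Lemma}\label{two}
If $j\ge0$ and $X\in M_nE_{\ge 2j}$, then $X*h\in M_nE_{\ge 2j+2}$.
\end{Lemma}

\begin{proof}
Write $h=\sum_i c_ix^i$. Modulo $E_{\ge2}$, the $c_i$ are central, so every
$Y\in M_nE$ satisfies
\[Y*h\equiv\Bigl(\sum_i c_iA^i\Bigr)Y\equiv0\pmod{M_nE_{\ge2}}\]
by the Cayley--Hamilton Theorem over $E/E_{\ge 2}$. Now $X$ is a sum of
matrices $Yc$ with $Y\in M_nE$ and $c\in E_{2j}$. Such a $c$ is central,
whence $(Yc)*h=(Y*h)c\in M_nE_{\ge 2j+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CH}]
The polynomial $g$ is a linear combination of the $v_i$ with coefficients in
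the central subring $R[x]$, so $g^2=0$. It commutes with $f$, hence with $h$.
The binomial theorem gives
\begin{equation}\label{binom}
f^k=(h-g)^k=h^k-k\,h^{k-1}g,
\end{equation}
and therefore
\[f(A)^k=I*f^k=I*h^k-k\,(I*h^{k-1})*g.\]
By repeated use of Lemma~\ref{two}, we have $I*h^k\in M_nE_{\ge 2k}$ and
$I*h^{k-1}\in M_nE_{\ge 2k-2}$. The coefficients of $g$ lie in $E_1$, so
$(I*h^{k-1})*g\in M_nE_{\ge2k-1}$. This proves the first claim. For
$k=\lceil m/2\rceil+1$, we have $2k-1>m$, and the second claim follows.
\end{proof}

For completeness, we recall the example from \cite[Section 2]{F} showing that
no monic polynomial of smaller degree will do in general.

\begin{Pro}[Frenkel]\label{sharp}
Put $k=\lceil m/2\rceil$. Suppose that $R$ is a field with at least $n$
elements in which $k!\ne0$. Then some $A\in M_nE$ has minimal polynomial
$f^{k+1}$ over $R$.
\end{Pro}

\begin{proof}
Let $v$ be the sum of the $k$ monomials $v_1v_2$, $v_3v_4$, \dots, the last of
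which is $v_m$ alone if $m$ is odd. These monomials commute and have square
zero, so $v^k=k!\,v_1\cdots v_m\ne0$ and $v^{k+1}=0$. Choose distinct
$\la_1,\dots,\la_n\in R$ and take $A=\diag(\la_1+v,\dots,\la_n+v)$. The
diagonal entries have minimal polynomials $(x-\la_i)^{k+1}$, whose least
common multiple is $f^{k+1}$.
\end{proof}

Formula~\eqref{binom} also shows that Proposition~\ref{sharp} needs some
hypothesis on the characteristic. If $k=0$ in $R$, then $f^k=h^k$, so
$f(A)^k\in M_nE_{\ge 2k}$. Thus, when $m$ is odd and $\lceil m/2\rceil=0$ in
$R$, every $A\in M_nE$ already satisfies $f(A)^{\lceil m/2\rceil}=0$.

\end{document}
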